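\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\title{Steiner Convex Partitions with More Than $d$ Points per Tile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g_d(n)$ be the least number of empty convex bodies that suffices to tile the convex hull of any $n$ points in $\RR^d$. Dumitrescu, Har-Peled and T\'oth proved that $g_d(n)\le\lceil (n-1)/d\rceil$, with equality in the plane. We show that this bound is not asymptotically tight in any higher dimension: there is an absolute constant $c>0$ such that $g_d(n)\le\lceil n/(d+c)\rceil$ for all $d\ge3$. Our tiles come from repeated cuts by power diagrams, and for such partitions the denominator cannot exceed $d+1$.

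We also raise the lower bound on $g_d(n)$ from $\Omega(n/(4^d d\log d))$ to $\Omega(n/3.22^d)$.
\end{abstract}

\section{Introduction}

Consider a set $S$ of $n$ points that affinely span $\RR^d$. We call a convex set \emph{empty} when no point of $S$ lies in its interior. A family of empty convex bodies (\emph{tiles}) with disjoint interiors and union $\conv(S)$ is a \emph{Steiner convex partition} of $S$. Write $g_d(S)$ for the size of a smallest such family, and $g_d(n)$ for the maximum of $g_d(S)$ over all $n$-point sets. \emph{General position} means that no $d+1$ points lie on a hyperplane.

\paragraph{Upper bound on the number of tiles.}
Dumitrescu, Har-Peled and T\'oth~\cite{DHT} proved that $g_d(n)\le\lceil(n-1)/d\rceil$, by cutting off one tile at a time with a hyperplane through $d$ points. They gave a matching construction for $d=2$. To our knowledge their bound has not been improved for any $d\ge3$; see~\cite{KS} for a recent application. We improve it in all these dimensions.

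\begin{theorem}\label{T1}
There is an absolute constant $c>0$ such that for all $d\ge3$ and $n\ge d+1$,
$$g_d(n)\le\left\lceil\frac{n}{d+c}\right\rceil .$$
\end{theorem}

The \emph{power diagram} of distinct affine functions $f_1,\dots,f_k$ divides $\RR^d$ into the convex cells $\{x: f_a(x)=\max_b f_b(x)\}$. A \emph{recursive power partition} is obtained from $\conv(S)$ by repeatedly splitting one piece by a power diagram. Hyperplane cuts are the case $k=2$. For points in general position, the partition in Theorem~\ref{T1} is of this kind, with $k\le3$ at every step. Within this class, only the value of $c$ can be improved.

\begin{theorem}\label{T2}
For all $d\ge2$ and $n\ge d+1$, there is a set of $n$ points in general position in $\RR^d$ for which every recursive power partition into empty tiles has at least $n/(d+1)$ tiles.
\end{theorem}

\paragraph{Lower bound on the number of tiles.}
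Let $h(d)$ be the largest integer such that every large enough set in general position in $\RR^d$ contains the vertices of an empty polytope with $h(d)$ vertices. It was shown in~\cite{DHT} that $g_d(n)\ge2(n-d-1)/h(d)$. Bukh, Chao and Holzman~\cite{BCH} later proved $h(d)=O(4^dd\log d)$, which gives the best previous lower bound for large $d$. We gain a factor exponential in $d$. Put
$$\lambda=2\sum_{i\ge1}\frac1{2^i-1}=3.2133\ldots$$

\begin{theorem}\label{T3}
For all $d\ge3$ and $n\ge d+1$,
$$g_d(n)\ge\frac{n-d-1}{8000\,\lambda^{d-1}d^2\log d}.$$
In particular, $g_d(n)=\Omega(n/3.22^d)$, with an absolute implied constant.
\end{theorem}

The constant $c$ that we obtain is tiny, and our bounds do not determine the order of $g_d(n)/n$ as a function of $d$. We return to this in Section~\ref{sec:concl}.

\paragraph{Related work.}
Power diagrams with prescribed numbers of points in their cells were studied by Aurenhammer, Hoffmann and Aronov~\cite{AHA}. Parametrizing such diagrams by their sites and then applying equivariant topology is the method of the convex equipartition theorems in~\cite{BZ,KHA,So}. Imposing further conditions through extra equivariant functions follows Blagojevi\'c, Frick and Ziegler~\cite{BFZ}. Huang, Miller, Rose-Levine and Simon~\cite{HMRS} use Gale duality to place all points of a small set on a fan of half-flats. In our setting most points stay off the fan, and we must control how many fall in each cell.

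The construction for Theorem~\ref{T3} uses the widely separated scales of Horton~\cite{Ho} and Valtr~\cite{Va}, in the binary form of~\cite{BCH}, together with the low-dispersion sets of Bukh and Chao~\cite{BC}. The difference is that we bound the measure of a tile instead of its number of vertices.

\section{The upper bound}\label{sec:upper}

This section derives Theorem~\ref{T1} from a statement about three cells. A hyperplane has $d$ degrees of freedom and creates one new tile. A power diagram with three cells has $2d+1$ degrees of freedom and creates two, so we can hope to gain one point from it. There are two obstacles. The diagram may degenerate before the last degree of freedom is used, and the gain may be lost to rounding when the cells are partitioned further.

For a triple $F=(f_1,f_2,f_3)$ of affine functions and a finite set $S$, let
$$T_a(F)=\{p\in S: f_a(p)>f_b(p)\text{ for both }b\ne a\},\qquad T(F)=(T_1(F),T_2(F),T_3(F)).$$
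If the three functions are distinct, we call $F$ a \emph{fan}. Then $T_a(F)$ is the set of points in the interior of the $a$th cell.

\begin{lemma}\label{L:fan}
There is an absolute constant $J\in\mathbb N$ such that for every $d\ge3$ and every set of $(J+2)d+1$ points in general position in $\RR^d$, some fan $F$ satisfies
$$\sum_{a=1}^3\left\lceil\frac{|T_a(F)|}{d}\right\rceil\le J.$$
\end{lemma}

We call such a fan \emph{good}. The lemma is proved in Section~\ref{sec:fan}.

By \emph{peeling} we mean the procedure of~\cite{DHT}. A convex region with $t$ points in general position in its interior is cut by a supporting hyperplane of these points that contains $d$ of them (or all of them, if fewer remain), and this is repeated. It produces at most $\lceil t/d\rceil+1$ empty tiles.

Put $k=J+3$, and assume first that $S$ is in general position.

\medskip\noindent Algorithm {\bf A2}:
\begin{enumerate}\itemsep1pt
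\item[{\sc Step 1.}] Let $B$ be $S$ with $d+1$ vertices of $\conv(S)$ removed, and let $R=\RR^d$.
\item[{\sc Step 2.}] While $|B|\ge dk+1$, do the following. Take a hyperplane through $d$ points of $B$ with exactly $(J+2)d+1$ points of $B$ strictly on one side. Split the part of $R$ on that side by a good fan for these points, and peel each cell. Restrict $R$ to the other side, and $B$ to the points strictly on that side.
\item[{\sc Step 3.}] Peel $R$. Intersect all tiles with $\conv(S)$, and discard those with empty interior.
\end{enumerate}

To find the hyperplane in {\sc Step 2}, rotate a supporting hyperplane about a $(d-2)$-dimensional face of $\conv(B)$. It meets the other points one at a time.

\paragraph{Number of tiles.}
Each round of {\sc Step 2} removes $dk+1$ points and creates at most $J+3=k$ tiles. Let $m=n-d-1$, let $j=\lfloor m/(dk+1)\rfloor$ be the number of rounds, and set $c=1/k$. The number of tiles is at most
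$$jk+\left\lceil\frac{m-j(dk+1)}d\right\rceil+1=\left\lceil\frac{m-j}d\right\rceil+1<\frac m{d+c}+2\le\frac n{d+c}+1,$$
and hence at most $\lceil n/(d+c)\rceil$.

\paragraph{Degenerate sets.}
For arbitrary $S$, keep $\conv(S)$ fixed and run the algorithm on a sequence of sets in general position converging to $B$. By Blaschke's selection theorem, the tiles converge along a subsequence. The limits with nonempty interior tile $\conv(S)$. An interior point of a limit tile has a fixed neighborhood contained in all but finitely many of the approximating tiles, so it is not in $B$. This proves Theorem~\ref{T1}, given Lemma~\ref{L:fan}.

\section{Finding a good fan}\label{sec:fan}

We prove Lemma~\ref{L:fan} by contradiction. Throughout this section $J$ is a large multiple of $3$, the set $S\subset\RR^d$ consists of $n=(J+2)d+1$ points in general position, and \emph{$S$ has no good fan}. Subsection~\ref{ss:fixed} gives a contradiction for each fixed $d\ge3$ once $J\ge J_0(d)$. Subsection~\ref{ss:high} gives one for all $d\ge132$ once $J$ exceeds an absolute constant. Together they prove the lemma.

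\subsection{Topological tools}

The group $\ZZ_3$ acts on triples by cyclic shifts, and \emph{equivariant} refers to this action. The letters $a,b,c$ now denote the three indices in some order. A vector in $\RR^3$ is \emph{tied} if its largest coordinate occurs at least twice.

\begin{lemma}\label{L:top}
Let $\ZZ_3$ act freely on the sphere $\Sph^m$, and let $\alpha^1,\dots,\alpha^{m-2}:\Sph^m\to\RR^3$ be continuous and equivariant. Let $X$ be the set of points at which all $\alpha^i$ are tied. Then every continuous equivariant map $\beta:X\to\RR^3$ takes a value with three equal coordinates.
\end{lemma}
\begin{proof}
Suppose not. Extend $\beta$ equivariantly to $\Sph^m$ by Tietze's theorem and averaging. Let $\bar\beta$ be its projection to the plane $x_1+x_2+x_3=0$. For $x\in\RR^3$ put $t(x)_a=\max(0,x_a-\max(x_b,x_c))$. The vector $t(x)$ lies on one of three rays, and it vanishes exactly when $x$ is tied. Hence $(\bar\beta,t(\alpha^1),\dots,t(\alpha^{m-2}))$ is nowhere zero. After normalization it maps $\Sph^m$ equivariantly to the join of a circle and $m-2$ three-point sets, a free $\ZZ_3$-complex of dimension $m-1$. By Dold's theorem~\cite{Do}, there is no equivariant map from $\Sph^m$ to a free complex of dimension less than $m$.
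\end{proof}

Write $f_a(x)=\langle u_a,x\rangle+w_a$ and $F=(u,w)$, with \emph{sites} $u=(u_1,u_2,u_3)$ and \emph{weights} $w\in\RR^3$. Let $U\cong\RR^{2d}$ be the space of sites with $u_1+u_2+u_3=0$, and let $\Sigma$ be its unit sphere. The sets $D_a=\{u\in\Sigma:u_b=u_c\}$ are compact and disjoint. Let $D$ be their union.

A \emph{coloring} is a triple $\tau=(\tau_1,\tau_2,\tau_3)$ of disjoint subsets of $S$. It is \emph{complete} if they cover $S$. Colorings are ordered by componentwise inclusion.

A \emph{target} is a triple $(M_1,M_2,M_3)$ of nonnegative multiples of $d$ with sum $Jd$. Given a target, $\tau$ is \emph{heavy} if $|\tau_a|>M_a$ for all $a$. A heavy coloring colors at least $Jd+3=n-2d+2$ points. Thus a chain of heavy colorings has at most $2d-1$ members, one fewer than the dimension of $U$.

\begin{lemma}\label{L:select}
Fix a target. On $\Sigma\setminus D$ there are continuous weights $w(u)$, and continuous functions $\phi_\tau\ge0$ indexed by the heavy colorings, with the following properties. The coloring $T(u):=T(u,w(u))$ is heavy, $\sum_\tau\phi_\tau(u)=1$, and the colorings $\tau$ with $\phi_\tau(u)>0$ form a chain below $T(u)$. If $M_1=M_2=M_3$, these choices can be made equivariant.
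\end{lemma}
\begin{proof}
Fix $u\notin D$, and call $w$ \emph{valid} if $T(u,w)$ is heavy. Since no fan is good, the open sets $O_a=\{w:|T_a(u,w)|>M_a\}$ cover the triangle $\{w\ge0:\sum_a w_a=L\}$. For large $L$, the set $O_a$ misses the side $w_a=0$. By the KKM form of Sperner's lemma, the three sets have a common point. So valid weights exist.

Validity is preserved by adding a constant to all three weights. It is also preserved by taking the coordinatewise minimum $w$ of finitely many valid $w^i$: if $w_a=w^i_a$, then $T_a(u,w)\supseteq T_a(u,w^i)$. Valid weights remain valid for nearby sites. We can therefore take a locally finite partition of unity $\{\pi_i\}$ on $\Sigma\setminus D$ and weights $w^i$ that are valid wherever $\pi_i>0$. Put
$$w_a(u)=\min_{i:\,\pi_i(u)>0}\bigl(w_a^i-\log\pi_i(u)\bigr).$$
These weights are valid, and they are continuous because $e^{-w_a(u)}=\max_i\pi_i(u)e^{-w_a^i}$. If the $M_a$ are equal, replace $w(u)$ by the coordinatewise minimum of $\omega^{-j}w(\omega^ju)$ over $j=0,1,2$, where $\omega$ is the shift.

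For $t\ge0$, let $T^t(u)$ give color $a$ to the points $p$ with $f_a(p)-\max(f_b(p),f_c(p))>t$. These colorings form a chain below $T(u)$, and they equal $T(u)$ for small $t$. For heavy $\tau$, the set $\{t\ge 0:T^t(u)=\tau\}$ is an interval whose length depends continuously on $u$. Normalize these lengths to have sum $1$, and call them $\phi_\tau(u)$.
\end{proof}

\subsection{An argument in fixed dimension}\label{ss:fixed}

A \emph{cap} is a set $\{p\in S:h(p)>0\}$ with $h$ affine. A subset of $S$ is \emph{$t$-close} if it differs from some cap in at most $t$ points. We first show that, in the absence of a good fan, every fan is nearly degenerate.

\begin{lemma}\label{L:close}
If $T=T(F)$ is complete, then some $T_a$ is $7d$-close.
\end{lemma}
\begin{proof}
We have $\sum_a\lfloor|T_a|/d\rfloor\ge(n-3d+3)/d>J-1$, so there is a target with $M_a\le|T_a|$ for all $a$. Apply Lemma~\ref{L:select} to it. For heavy $\tau$, let
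$$K_\tau=\{u\in U:\tau\subseteq T(u,w)\text{ for some }w\}.$$
This is a convex cone. It avoids the origin, since $\tau$ uses all three colors. Pick a vector $v_\tau$ in each nonempty $K_\tau$. Normalizing and perturbing $F$ does not change $T$. We may thus assume that $F=(u^*,w^*)$, where $u^*\in\Sigma\setminus D$ is not in the span of any $2d-1$ of the vectors $v_\tau$.

Let $N$ be an open neighborhood of $D$ that meets only those $K_\tau$ whose closures meet $D$. Take a continuous $\chi:\Sigma\to[0,1]$ that equals $1$ on $D$ and $0$ outside $N$. Define a continuous map $\Phi:\Sigma\to U$ by $\Phi(u)=u$ on $D$, and elsewhere by
$$\Phi(u)=\chi(u)\,u+(1-\chi(u))\sum_\tau\phi_\tau(u)\,v_\tau .$$
Let $u\notin D$, and let $\tau$ be the smallest member of its chain. Then $K_\tau$ contains $u$ and every vector in the sum, so it contains the segment from $u$ to $\Phi(u)$. Consequently $\Phi/|\Phi|$ is homotopic to the identity of $\Sigma$, and is onto.

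Take a preimage $u$ of $u^*$. Then $u\notin D$, and $\chi(u)>0$ because the sum has at most $2d-1$ terms. The corresponding heavy $\tau$ therefore satisfies $u^*\in K_\tau$, and the closure of $K_\tau$ meets some $D_a$.

On $K_\tau$ we have $\langle u_a-u_b,p-p'\rangle>0$ for $p\in\tau_a$ and $p'\in\tau_b$, and likewise with $c$ in place of $b$. On $D_a$ we have $u_a-u_b=u_a-u_c\ne0$. Passing to the limit, we get a hyperplane that weakly separates $\tau_a$ from $\tau_b\cup\tau_c$.

Since $u^*\in K_\tau$, there is a complete coloring $T'=T(u^*,w')\supseteq\tau$. For every $i$, both $|T_i|$ and $|T'_i|$ lie in $[M_i,M_i+2d+1]$. Suppose that $w'_i-w^*_i$ is largest for $i=r$ and smallest for $i=s\ne r$. Then $T_r\subseteq T'_r$ and $T'_s\subseteq T_s$, and every point that changes color enters color $r$ or leaves color $s$. So at most $4d+2$ points change color. At most $2d-2$ points are uncolored by $\tau$, and at most $d$ lie on the separating hyperplane. Apart from these $7d$ points, $T_a$ agrees with a cap.
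\end{proof}

\paragraph{Blocks.}
If $J\ge J_0(d)$, Ramsey's theorem gives a sequence of $40d(2d-1)$ points of $S$ in which all increasing $(d+1)$-tuples have the same orientation. Split it into consecutive blocks $B_1,\dots,B_{2d-1}$ of size $40d$. No hyperplane meets the convex hulls of $d+1$ blocks. Indeed, the orientation determinant of points taken from these hulls is a convex combination of determinants of one sign.

\paragraph{Making all three cells close to caps.}
Consider the unit sphere $\Sph^{2d+1}$ of triples $F$ with $f_1+f_2+f_3=0$, and its disjoint compact subsets $\Delta_a=\{f_b=f_c\}$. For $F\in\Delta_a$, the function $f_a-f_b$ vanishes on at most $d$ points of $S$. So $T_a(F')$ is $d$-close for all $F'$ near $F$. By compactness there is $\rho>0$ such that this holds for all $F'$ within $2\rho$ of $\Delta_a$, and such that the sets $\Delta_a$ are more than $2\rho$ apart.

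If $F$ has distance at least $\rho$ from every $\Delta_a$, then it leaves at most $3d$ points uncolored. By compactness again, there is $\eta\in(0,\rho)$ such that for every such $F$, the colorings $T(F')$ with $\dist(F',F)<\eta$ all agree outside a set of at most $3d$ points.

Given any $F$, let $F'$ be uniformly distributed in the $\eta$-neighborhood of $F$ on the sphere. Define continuous equivariant maps by
$$\alpha^i_a(F)=\mathbb E\,|T_a(F')\cap B_i|,\qquad
\beta_a(F)=\Pr[T_a(F')\text{ is $7d$-close}]+\max(0,\rho-\dist(F,\Delta_a)).$$
Lemma~\ref{L:top} gives an $F$ at which all $2d-1$ vectors $\alpha^i$ are tied and $\beta_1=\beta_2=\beta_3$. If $\dist(F,\Delta_a)<\rho$, then $\beta_a>1\ge\beta_b$. So $F$ has distance at least $\rho$ from every $\Delta_a$, and the three probabilities are equal. The coloring $T(F')$ is almost surely complete, so by Lemma~\ref{L:close} they are all positive.

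Fix a complete coloring $T=T(F')$ with $\dist(F',F)<\eta$. By the choice of $\eta$, each $T_a$ differs from some cap $H_a$ in at most $10d$ points. Since $\alpha^i$ is tied, two colors each occur at least $40d/3-3d>10d$ times in $B_i$. For either of these colors $a$, the cap $H_a$ contains a point of $B_i$ and misses another. So the hull of each block meets at least two of the three hyperplanes that bound the caps. Each hyperplane meets at most $d$ hulls, whence
$$2(2d-1)\le3d .$$
This is false for $d\ge3$.

\paragraph{Remark.}
The last inequality holds for $d=2$, in agreement with the planar lower bound of~\cite{DHT}.

\subsection{A uniform argument in higher dimensions}\label{ss:high}

Ramsey's theorem makes $J_0(d)$ grow with $d$. To avoid it, we replace the blocks by single points and count. Assume $d\ge132$, put $m=2d-3$, and apply Lemma~\ref{L:select} with the target $M_a=Jd/3$.

\begin{lemma}\label{L:three}
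For every $Y\subset S$ with $|Y|=m$, there are a partition $S=Y\cup E\cup\tau_1\cup\tau_2\cup\tau_3$ with $|E|\le1$, and affine functions $h_1,h_2,h_3$, such that for each $a$:
\begin{enumerate}\itemsep1pt
\item[\rm(i)] $h_a\ge0$ on $\tau_a$, and $h_a\le0$ on $\tau_b\cup\tau_c\cup Y$;
\item[\rm(ii)] the set $A_a=\{p\in S:h_a(p)=0\}$ has exactly $d$ points, at most $3$ of them outside $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Sigma_Y$ be the set of $u\in\Sigma\setminus D$ for which $T(u)$ colors no point of $Y$. Let $\Gamma$ be the graph whose vertices are the heavy colorings that color no point of $Y$, with an edge for each strict inclusion. These colorings have only two possible sizes, $n-m-1$ and $n-m$. So the functions $\phi_\tau$, used as barycentric coordinates, map $\Sigma_Y$ continuously and equivariantly to $\Gamma$.

For a vertex $\tau$, let $L(\tau)$ be the set of indices $a$ such that the closure of $\{u\in\Sigma_Y:\tau\subseteq T(u)\}$ meets $D_a$. We claim that $L(\tau)=\{1,2,3\}$ for some $\tau$.

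Suppose not. Let $\Lambda=\{x\in\RR^3:\min_a x_a=0,\ \sum_a x_a=1\}$ be the boundary of the standard triangle, and let
$$Q(\tau)=\{x\in\Lambda:x_a>0\text{ for all }a\in L(\tau)\}.$$
Each $Q(\tau)$ is nonempty and path-connected, and $Q(\tau)\subseteq Q(\tau')$ when $\tau\subset\tau'$. Map each vertex $\tau$ of $\Gamma$ into $Q(\tau)$, and each edge $\tau\subset\tau'$ to a path in $Q(\tau')$. This can be done equivariantly, since $\ZZ_3$ acts freely on vertices and on edges. Composing, we get an equivariant map $\gamma:\Sigma_Y\to\Lambda$ such that each $\gamma(u)$ lies in $Q(\tau)$ for some $\tau\subseteq T(u)$.

There are finitely many colorings. Hence there is $\rho>0$ such that $\gamma_a(u)>0$ whenever $u\in\Sigma_Y$ is within $2\rho$ of $D_a$. We also require that the sets $D_a$ be more than $4\rho$ apart. Put $\kappa(u)=\max(0,\dist(u,D)-\rho)$. For $y\in Y$, define
$$\alpha^y(u)=\kappa(u)\,(f_1(y),f_2(y),f_3(y)),$$
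where the functions are those of the fan $(u,w(u))$, and products with $\kappa=0$ are read as zero. These $2d-3$ maps on $\Sigma=\Sph^{2d-1}$ are all tied exactly on $X=\Sigma_Y\cup\{\kappa=0\}$. On $X$ put
$$\beta_a(u)=\kappa(u)\gamma_a(u)+\max(0,2\rho-\dist(u,D_a)).$$
If $\dist(u,D)\ge2\rho$, then $\beta(u)$ is a positive multiple of a point of $\Lambda$. If $\dist(u,D_a)<2\rho$, then $\beta_a(u)>0$ while another coordinate is zero. In neither case are the three coordinates equal. This contradicts Lemma~\ref{L:top} and proves the claim.

Fix $\tau$ with $L(\tau)=\{1,2,3\}$, and let $E$ be the set of uncolored points outside $Y$. For a given $a$, take a sequence of sites $u\in\Sigma_Y$ with $\tau\subseteq T(u)$ that converges to a point of $D_a$. For each of the corresponding fans, $f_a\le\max(f_b,f_c)$ on $Y$. Equality holds at $m-d=d-3$ or more points of $Y$, because $f_b=f_c$ at no more than $d$ points.

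The differences of the weights are bounded, since $\tau$ uses all three colors. Pass to a subsequence on which they converge and the $d-3$ points are fixed. In the limit $f_b-f_c$ is constant. It is nonnegative on $\tau_b$ and nonpositive on $\tau_c$, so it is zero. Thus the limit of $f_a-f_b$ is a nonconstant affine function that satisfies (i) and vanishes at the $d-3$ points.

The affine functions that satisfy (i) and vanish at these points form a pointed polyhedral cone, which we have shown to be nonzero. Let $h_a$ span an extreme ray. It vanishes at $d$ points of $S$, and by general position at no others.
\end{proof}

\paragraph{Counting the sets $Y$.}
We show that fewer than $\binom nm$ sets $Y$ can have the structure in Lemma~\ref{L:three}. Let $Z_a=Y\setminus(A_b\cup A_c)$. A point of $Y$ that lies in exactly $j$ of the sets $A_a$ lies in at least $2-j$ of the sets $Z_a$. Hence $\sum_a|Z_a|\ge2m-3d=d-6$. Renumber so that $Z=Z_1$ has size $z\ge d/3-2$, and put $B=A_1\setminus Z$.

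For a given $z$, record the following data:
\begin{itemize}\itemsep1pt
\item the set $Y\setminus Z$;
\item the set $E$, and the at most nine points of $(A_2\cup A_3\cup B)\setminus Y$;
\item which of the sets $A_2,A_3,B$ contain each of the recorded points outside $E$, and the sides on which $h_2$ and $h_3$ are positive.
\end{itemize}
If the point of $E$ is also among the nine, it is listed a second time there. There are at most $2^{O(d)}n^{10}\binom n{m-z}$ records. Here and below the implied constants are absolute. The record determines $B$ and the set
$$R=\{p\in S\setminus B:h_2(p)<0,\ h_3(p)<0\}.$$
By (i), we have $Z\subseteq R\subseteq\tau_1\cup Z\cup E$. The function $h_1$ is nonpositive on $Z$, and it is positive on $R\cap\tau_1$ because its zeros lie in $B\cup Z$. Therefore
\begin{equation}\label{eq:Z}
Z=\{p\in R:h_1(p)\le0\}\setminus E .
\end{equation}
So $Y$ is determined by the record and by $h_1$, up to a positive factor.

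We count the possibilities for $h_1$ by the sampling argument of Clarkson and Shor~\cite{CS}. Let $r=d-|B|\le z$, and let $V$ be the $(r+1)$-dimensional space of affine functions that vanish on $B$. The function $h_1\in V$ vanishes at exactly $r$ points of $R$. By~\eqref{eq:Z}, it is nonpositive on at most $z+1$ points of $R$.

Choose a uniformly random subset $R'\subseteq R$. Say that a candidate for $h_1$ \emph{survives} if $R'$ contains all of its zeros in $R$ and no point where it is negative. This has probability at least $2^{-z-1}$. If $|R'|\le r$, at most two candidates survive. Otherwise the survivors span extreme rays of the pointed cone $\{h\in V:h\ge0\text{ on }R'\}$. They thus correspond to vertices of a polytope of dimension at most $r$ with at most $n$ facets. By the upper bound theorem~\cite{Mc}, such a polytope has at most $2\binom n{\lfloor r/2\rfloor}$ vertices. Taking expectations, we find that there are at most $2^{z+2}\binom n{\lfloor z/2\rfloor}$ candidates.

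Let $s=\lceil z/2\rceil\ge d/6-1$. Since $n\ge2m$, we have $\binom nm\ge(n/2)^m/m!$, and so
$$\binom n{m-z}\binom n{\lfloor z/2\rfloor}\le\frac{2^mn^{m-s}}{(m-s)!}\le4^m\Bigl(\frac mn\Bigr)^s\binom nm .$$
Sum over $z$. By Lemma~\ref{L:three} every $Y$ has been counted, so
$$1\le2^{O(d)}\,n^{10}\Bigl(\frac{2d}n\Bigr)^{d/6-1}=2^{O(d)}\Bigl(\frac{2d}n\Bigr)^{d/6-11}\le2^{O(d)}\Bigl(\frac2J\Bigr)^{d/12},$$
where the last step uses $d\ge132$. This fails once $J$ exceeds an absolute constant. The proof of Lemma~\ref{L:fan}, and of Theorem~\ref{T1}, is complete.

\section{Lower bounds}\label{sec:lower}

\paragraph{Recursive power partitions.}
To prove Theorem~\ref{T2}, take the vertices of a rational simplex and $m=n-d-1$ interior points whose coordinates are algebraically independent. A split into $j$ pieces is described by $(d+1)(j-1)$ real numbers, since one of the $j$ functions may be taken to be zero. A recursive power partition with $k$ tiles is therefore described by $(d+1)(k-1)$ numbers.

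If the tiles are empty, each interior point lies on a hyperplane defined over the field generated by these numbers. Comparing transcendence degrees gives $dm\le(d+1)(k-1)+(d-1)m$. Hence $k\ge n/(d+1)$.

\paragraph{Arbitrary partitions.}
We now prove Theorem~\ref{T3}. Let $N$ be a power of $2$, and let $G_d=\{0,\dots,N-1\}^d$. A \emph{box} in $G_d$ is a product of integer intervals. For $X\subseteq G_d$, let $b(X)$ be the largest size of a box contained in $X$. Given a map $\psi:G_d\to\RR^d$, let $X^\circ$ be the set of $x\in G_d$ for which $\psi(x)$ lies in the interior of $\conv\psi(X)$.

\begin{lemma}\label{L:box}
For every $d\ge1$ there is an injective map $\psi:G_d\to\RR^d$ such that every $X\subseteq G_d$ satisfies
$$|X|\le\lambda^{d-1}b(X^\circ)+2dN^{d-1}.$$
\end{lemma}
\begin{proof}
For $d=1$ take the identity. Let $d\ge2$, and let $\psi'$ be the map for $G_{d-1}$. By finiteness there is $\eps\in(0,1)$ such that
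\begin{equation}\label{eq:eps}
\psi'(x)\in\operatorname{int}\bigl((1-\eps)\conv\psi'(X')+\eps\psi'(y)\bigr)
\end{equation}
for all $X'\subseteq G_{d-1}$, $x\in X'^\circ$ and $y\in G_{d-1}$.

For $t=\sum_it_i2^i$ in binary, put $\theta(t)=\sum_it_iK^i$, and define $\psi(x,t)=(\psi'(x),\theta(t))$. We call $t$ the \emph{level} of $(x,t)$. Choose $K$ so large that
\begin{equation}\label{eq:K}
\eps\cdot\dist(\theta(t),\theta(I))>\operatorname{diam}\theta(I)
\end{equation}
for every dyadic interval $I$ and every $t\notin I$.

Let $t^-$ and $t^+$ be the lowest and highest levels of $X$. These two levels contain at most $2N^{d-1}$ points, so we may assume $t^-<t^+$. Let $s$ be the integer in $(t^-,t^+]$ that is divisible by the highest power of $2$, say $2^j$. The dyadic interval $I=[s,s+2^j)$ contains $t^+$ but not $t^-$. Write $[s,t^+)$ as a union of consecutive dyadic intervals $I_1,I_2,\dots$ of strictly decreasing lengths. Let $X_i\subseteq G_{d-1}$ be the projection of the part of $X$ with levels in $I_i$. We claim that
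$$X_i^\circ\times(I_1\cup\dots\cup I_i)\subseteq X^\circ .$$

Let $x\in X_i^\circ$. Mix the convex hull of the image of this part of $X$, with weight $1-\eps$, and the image of a point of $X$ on level $t^+$, with weight $\eps$. By~\eqref{eq:eps}, the resulting subset of $\conv\psi(X)$ projects onto a neighborhood of $\psi'(x)$. By~\eqref{eq:K} for $I_i$, it lies strictly above $\max\theta(I_i)$. Now mix with a point on level $t^-$ instead. By~\eqref{eq:K} for $I$, we get such a subset strictly below $\theta(s)$. The claim follows by convexity.

Since $|I_1|+\dots+|I_i|\ge(2^i-1)|I_i|$, the claim gives $|I_i|\,b(X_i^\circ)\le b(X^\circ)/(2^i-1)$. By induction, the number of points of $X$ with levels in $[s,t^+)$ is at most
$$\sum_i|I_i|\,|X_i|\le\frac\lambda2\,\lambda^{d-2}b(X^\circ)+2(d-1)N^{d-2}(t^+-s).$$
The levels in $(t^-,s)$ are treated symmetrically. Adding the two bounds and the two extreme levels proves the lemma.
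\end{proof}

Bukh and Chao~\cite[Theorem~2]{BC} proved the following: for $d\ge3$ and $m\ge1$, there is a set $P\subset[0,1]^d$ of at most $m$ points that meets every open axis-parallel box in the cube of volume greater than $\delta=8000d^2(\log d)/m$. We may assume $n\ge d+2$. Take $m=n-d-1$, and round $NP$ down to a subset $P'$ of $G_d$. Every box of $G_d$ that avoids $P'$ has at most $\delta N^d$ points.

Let $S$ consist of $\psi(P')$, the vertices of a simplex containing $\psi(G_d)$, and arbitrary further points that bring the total to $n$. For a tile $C$ in a Steiner convex partition of $S$, put $X=\psi^{-1}(C)$. Then $X^\circ$ avoids $P'$, and Lemma~\ref{L:box} gives $|X|\le\lambda^{d-1}\delta N^d+2dN^{d-1}$. The tiles cover all $N^d$ points of $\psi(G_d)$, so
$$g_d(n)\ge\frac1{\lambda^{d-1}\delta+2d/N}.$$
Letting $N\to\infty$ proves Theorem~\ref{T3}.

\paragraph{Remark.}
Any better dispersion bound can be substituted for $\delta$. The recent preprint of Wengiel~\cite{We} replaces $8000d^2\log d$ by $O(d\log d)$. For $d=3$, the older bound $g_3(n)\ge(n-4)/11$ from~\cite{DHT,Va} remains stronger than Theorem~\ref{T3}.

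\section{Conclusions}\label{sec:concl}

One would like to extend Theorem~\ref{T2} to all partitions, which would give $g_d(n)=\Theta(n/d)$ with absolute constants. We have not been able to do so. The following example shows what goes wrong with the parameter count.

\paragraph{Partitions with many parameters.}
Let $P$ be a convex $m$-gon. Take affine functions $f_1,\dots,f_m$, each with maximum $1$ on $P$, such that the sets $P\cap\{f_i\ge0\}$ are disjoint. Let $q_i:[0,m]\to(0,1)$ be convex functions that are linear between consecutive integers. The prism $P\times[0,m]\subset\RR^3$ is tiled by the $2m$ convex sets
$$\{(x,t):f_i(x)\ge q_i(t)\}\qquad\text{and}\qquad\{(x,t):j-1\le t\le j,\ f_i(x)\le q_i(t)\text{ for all }i\},$$
where $1\le i,j\le m$. The functions $q_i$ carry $m(m+1)$ free parameters, a number quadratic in the number of tiles. See~\cite{LZ} for the general theory of spaces of convex partitions.

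\paragraph{Open questions.}
\begin{itemize}
\item[(1)] Is $g_d(n)=\Omega(n/d)$ with an absolute constant? Is $g_d(n)\ge n/d^{O(1)}$?
\item[(2)] How large can $c$ be in Theorem~\ref{T1}? Any $c>1/2$ would imply $h(d)\ge2d+2$, improving Valtr's bound $h(d)\ge2d+1$~\cite{Va}.
\item[(3)] Is there a short combinatorial proof of Lemma~\ref{L:fan} with a small value of $J$?
\end{itemize}

\begin{thebibliography}{99}\itemsep0pt
\bibitem{AHA} F.~Aurenhammer, F.~Hoffmann and B.~Aronov, Minkowski-type theorems and least-squares clustering, \emph{Algorithmica} 20 (1998).
\bibitem{BFZ} P.~V.~M. Blagojevi\'c, F.~Frick and G.~M. Ziegler, Tverberg plus constraints, \emph{Bull. London Math. Soc.} 46 (2014).
\bibitem{BZ} P.~V.~M. Blagojevi\'c and G.~M. Ziegler, Convex equipartitions via equivariant obstruction theory, \emph{Israel J. Math.} 200 (2014).
\bibitem{BC} B.~Bukh and T.-W. Chao, Empty axis-parallel boxes, \emph{Int. Math. Res. Not.} (2022); arXiv:2009.05820.
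\bibitem{BCH} B.~Bukh, T.-W. Chao and R.~Holzman, On convex holes in $d$-dimensional point sets, \emph{Combin. Probab. Comput.} 31 (2022); arXiv:2007.08972.
\bibitem{CS} K.~L. Clarkson and P.~W. Shor, Applications of random sampling in computational geometry, II, \emph{Discrete Comput. Geom.} 4 (1989).
\bibitem{Do} A.~Dold, Simple proofs of some Borsuk--Ulam results, \emph{Contemp. Math.} 19 (1983).
\bibitem{DHT} A.~Dumitrescu, S.~Har-Peled and C.~D. T\'oth, Minimum convex partitions and maximum empty polytopes, \emph{J. Comput. Geom.} 5 (2014); arXiv:1112.1124.
\bibitem{Ho} J.~D. Horton, Sets with no empty convex 7-gons, \emph{Canad. Math. Bull.} 26 (1983).
\bibitem{HMRS} S.~Huang, J.~Miller, D.~Rose-Levine and S.~Simon, Fan distributions via Tverberg partitions and Gale duality, arXiv:2410.18331.
\bibitem{KHA} R.~Karasev, A.~Hubard and B.~Aronov, Convex equipartitions: the spicy chicken theorem, \emph{Geom. Dedicata} 170 (2014).
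\bibitem{KS} C.~Keller and S.~Smorodinsky, New quantitative bounds for the $(p,q)$-theorem for unions of convex sets, arXiv:2608.13176.
\bibitem{LZ} E.~Le\'on and G.~M. Ziegler, Spaces of convex $n$-partitions, arXiv:1511.02904.
\bibitem{Mc} P.~McMullen, The maximum numbers of faces of a convex polytope, \emph{Mathematika} 17 (1970).
\bibitem{So} P.~Sober\'on, Balanced convex partitions of measures in $\RR^d$, \emph{Mathematika} 58 (2012).
\bibitem{Va} P.~Valtr, Sets in $\RR^d$ with no large empty convex subsets, \emph{Discrete Math.} 108 (1992).
\bibitem{We} N.~Wengiel, A phase diagram for inverse dispersion, arXiv:2612.14836.
\end{thebibliography}

\end{document}
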